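\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Vss}{V^{\mathrm{ss}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Removing normal $p$-subgroups\\ in Noether's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent For a field $K$ and a finite group $G$, let $K(G)$ be the
field of rational invariants of the regular representation. We
prove that, if $\ch K=p>0$ and $1\to H\to\tG\to G\to 1$ is any
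extension of finite groups in which $H$ is a $p$-group, then
$K(\tG)$ is rational over $K(G)$. Kang and Plans proved this for
direct products and for kernels of order $p$. We then characterize
the finite groups $H$ for which $K(\tG)$ is stably rational over
$K(G)$ for every extension: the center of $H$ must be a $p$-group,
and $K(\Aut H)$ must be stably rational over $K(\Out H)$. The
method also applies to arbitrary representations $V$. In
particular, if $G$ is $p$-solvable, the field $K(V)^G$ depends only
on the composition factors of $V$.
\end{abstract}

\section{Introduction}

Let $K$ be a field and $G$ a finite group. Take variables $x(g)$,
$g\in G$, which $G$ permutes by left translation, and write $K(G)$
for the subfield of $G$-invariants in $K(x(g):g\in G)$. Noether's
problem is to decide when $K(G)$ is rational, that is, purely
transcendental, over $K$. Its history is described in \cite{Sw}.

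An epimorphism $\pi:\tG\to G$ gives an embedding of $K(G)$ in
$K(\tG)$, induced by $x(g)\mapsto\sum_{\pi(\tilde g)=g}x(\tilde g)$.
We always use this embedding. This article studies when the larger
field is rational over the smaller one. Our first result is the
following.

\begin{theorem}\label{main}
Suppose that $\ch K=p>0$. Let $1\to H\to\tG\to G\to 1$ be any
extension of finite groups in which $H$ is a $p$-group. Then
$K(\tG)$ is rational over $K(G)$.
\end{theorem}

In particular, $K(G)$ is rational over $K(G/O_p(G))$ for every
finite group $G$, where $O_p(G)$ is the largest normal $p$-subgroup.
The closest earlier result is due to Kang and Plans.

\begin{theorem}[{\cite[Theorems 1.1, 1.6 and 1.7]{KP}}]\label{kp}
Let $1\to H\to\tG\to G\to 1$ be an extension of finite groups. Then
$K(\tG)$ is $K$-isomorphic to a rational extension of $K(G)$ in
each of the following cases:

{\rm(i)} $\tG=H\times G$, the group $H$ is abelian of exponent $e$,
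and $K$ contains a primitive $e$-th root of unity;

{\rm(ii)} $\tG=H\times G$, $\ch K=p>0$, and $H$ is a $p$-group;

{\rm(iii)} $\ch K=p>0$ and $H$ has order $p$.
\end{theorem}

Repeated use of (iii) handles the kernels $H$ having a
$\tG$-invariant series with factors of order $p$, such as the
cyclic and the central $p$-groups \cite[Theorem 1.8]{KP}. Wreath
products are treated in \cite[Theorem 1.10]{KP}. Fu, Kang, Wang and
Zhou \cite{FKWZ} treat by explicit computation some permutation
groups to which (iii) does not apply. Related results on generic
Galois extensions are in Saltman's paper \cite[Section 4]{Sa}, and
we claim no novelty for the consequences of Theorem \ref{main}
concerning retract rationality. Theorem \ref{main} gives
rationality itself, with no condition on the action of $\tG$ on $H$
or on the extension class.

One may ask which other kernels allow a reduction for all
extensions. The next theorem gives a necessary and sufficient
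condition. When $\ch K=0$, the words ``$p$-group'' in it mean
``trivial group''.

\begin{theorem}\label{kernels}
Let $K$ be a field of characteristic $p\ge 0$ and $H$ a finite
group. The following are equivalent.

{\rm(i)} $K(\tG)$ is stably rational over $K(G)$ for every
extension of finite groups $1\to H\to\tG\to G\to 1$.

{\rm(ii)} $K(\tG)$ is rational over $K(G)$ for every such extension
with $|G|$ sufficiently large.

{\rm(iii)} The center $Z(H)$ is a $p$-group, and $K(\Aut H)$ is
stably rational over $K(\Out H)$.
\end{theorem}

A nilpotent group whose center is a $p$-group is itself a
$p$-group. Hence the $p$-groups are the only nilpotent kernels for
which the conclusion of Theorem \ref{main} holds for all
extensions. In particular, Theorem \ref{kp}(i) extends to arbitrary
extensions only when $H$ is trivial.

We turn to representations other than the regular one. By the
theorem of Kuniyoshi and Gasch\"utz \cite{Ku,Ga}, $K(V)^G$ is
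rational over $K$ for every representation $V$ of a $p$-group $G$
in characteristic $p$. Miyata \cite{Mi} proved rationality for
triangular groups. In these results all composition factors of $V$
have dimension one. We allow arbitrary composition factors.

Let $S_1,\ldots,S_m$ be the composition factors of $V$, listed with
multiplicity, and put $\Vss=S_1\oplus\cdots\oplus S_m$. Let
$D_i\subset GL(S_i)$ be the group induced by those elements of $G$
which act trivially on all the $S_j$ with $j\ne i$. We call $S_i$
\emph{exceptional} if $H^1(D_i,S_i^*)\ne 0$.

\begin{theorem}\label{ss}
Suppose that $\ch K=p>0$. Let $V$ be a representation of a finite
group $G$ over $K$, and let $N$ be the kernel of the action of $G$
on $\Vss$. Let $d$ be the largest dimension of an exceptional
composition factor of $V$, with $d=0$ if there is none. Then there
is a $G$-equivariant $K$-isomorphism
\[
K(V)^N(t_1,\ldots,t_d)\simeq K(\Vss)(t_1,\ldots,t_d),
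\]
where the $t_i$ are variables fixed by $G$. In particular,
$K(V)^G\simeq K(\Vss)^G$ if no factor is exceptional.
\end{theorem}

When $V$ is faithful, $N=O_p(G)$. Here are some cases in which no
factor is exceptional.

\begin{theorem}\label{psolv}
Let $K$, $G$ and $V$ be as in Theorem \ref{ss}. Then $K(V)^G$ is
$K$-isomorphic to $K(\Vss)^G$ in each of the following cases:

{\rm(i)} $G$ is $p$-solvable;

{\rm(ii)} every non-trivial composition factor of $V$ occurs at
least twice;

{\rm(iii)} $G/O_p(G)$ is simple and $V$ has at least two
non-trivial composition factors.

Moreover, if $G$ is $p$-solvable and $Q$ is a subgroup with
$G=O_p(G)Q$, then $K(V)^G$ is $K$-isomorphic to $K(V)^Q$.
\end{theorem}

\begin{proof}
The fixed space of a normal subgroup in a simple module is zero or
the whole module. In particular, normal $p$-subgroups act trivially
on simple modules. In cases (ii) and (iii), all the $D_i$ are
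therefore trivial.

In case (i) we use a standard argument (compare \cite{St}). Suppose
$D_i\ne1$. Since $D_i$ is normal in the image of $G$ in $GL(S_i)$,
we have $O_p(D_i)=1$. Hence the largest normal $p'$-subgroup $R$ of
$D_i$ is non-trivial. Then $(S_i^*)^R=0$ and $H^1(R,S_i^*)=0$, and
the inflation-restriction sequence gives $H^1(D_i,S_i^*)=0$. So
Theorem \ref{ss} applies with $d=0$ in all three cases.

For the last assertion, $G$ and $Q$ have the same image in
$GL(\Vss)$. Thus $\Vss$ is also the semisimplification of $V$ as a
representation of $Q$, and (i) shows that both fields are
isomorphic to $K(\Vss)^G$.
\end{proof}

The case $Q=1$ is the theorem of Kuniyoshi and Gasch\"utz. It is
natural to hope that Theorem \ref{ss} always holds without the
extra variables. This is false.

\begin{theorem}\label{counter}
Let $K$ be algebraically closed of characteristic $2$, and let
$G=SL_2(\F_8)\times\Z/3\Z$. There is a three-dimensional
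representation $V$ of $G$ such that $\Vss$ is faithful, but there
is no $G$-equivariant $K$-isomorphism between $K(V)$ and $K(\Vss)$.
\end{theorem}

We do not know whether the weaker statement
$K(V)^G\simeq K(\Vss)^G$ holds for all $V$ with exceptional
factors. For these we prove it only after adjoining $d$ variables.

Section 2 contains the proof of Theorem \ref{main}, Section 3 that
of Theorem \ref{kernels}, and Section 4 those of Theorem \ref{ss}
and Theorem \ref{counter}.

\medskip
Standing notations. Representations are finite-dimensional, and
actions need not be faithful. For a representation $V$, the field
$K(V)$ is the quotient field of the symmetric algebra of $V$, so a
basis of $V$ is a set of variables for $K(V)$. The dual of $V$ is
$V^*$. The regular representation of $G$ is $V_G$, so that
$K(G)=K(V_G)^G$. The inclusions $V_G\subset V_{\tG}$ attached above
to epimorphisms are compatible with composition. A field $F'$ is
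stably rational over a subfield $F$ if $F'(t_1,\ldots,t_r)$ is
rational over $F$ for some variables $t_1,\ldots,t_r$.

\section{Proof of Theorem \ref{main}}

Let a finite group $G$ act on a field $L$. By a \emph{semilinear
module} we mean an $L$-vector space with an additive action of $G$
such that $\sigma(av)=\sigma(a)\sigma(v)$ for $a\in L$. An
extension of the action on $L$ to the rational function field
$L(x)=L(x_1,\ldots,x_n)$ is called \emph{affine} if
$L+\sum_iLx_i$ is $G$-stable. Its \emph{linear part} is the
semilinear module $(L+\sum_iLx_i)/L$. We need two known results on
such actions.

\begin{theorem}[{Hajja and Kang \cite[Theorem 1]{HK}}]\label{hk}
If a finite group $G$ acts affinely on $L(x_1,\ldots,x_n)$ and
faithfully on $L$, then $L(x_1,\ldots,x_n)=L(z_1,\ldots,z_n)$ for
some $G$-invariant elements $z_i$. Consequently
$L(x)^G=L^G(z_1,\ldots,z_n)$.
\end{theorem}

\begin{theorem}[{Ahmad, Hajja and Kang \cite[Theorem 3.1]{AHK}}]\label{ahk}
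If a finite group $G$ acts affinely on the field $L(z)$ in one
variable, then $L(z)^G=L^G(f)$ for some $f\in L[z]$.
\end{theorem}

The following lemma is standard.

\begin{lemma}\label{split}
Let a finite group $G$ act on a field $L$ of characteristic $p>0$,
and let $G_0$ be the kernel of this action.

{\rm(1)} A short exact sequence of semilinear modules splits if it
splits as a sequence of $LG_0$-modules.

{\rm(2)} If $E$ is a semisimple $LG_0$-module and $L\to L'$ is any
homomorphism of fields, then $L'\otimes_LE$ is a semisimple
$L'G_0$-module.
\end{lemma}

\begin{proof}
(1) Since $L/L^G$ is Galois with group $G/G_0$, there is
$\theta\in L$ with $\sum_{\sigma\in G/G_0}\sigma(\theta)=1$. If $s$
is an $LG_0$-linear section, then
$\sum_{\sigma\in G/G_0}\sigma(\theta)\,\sigma s\sigma^{-1}$ is an
$L$-linear section commuting with $G$.

(2) Let $J$ be the radical of $\F_pG_0$. As $\F_p$ is perfect,
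$\F_pG_0/J$ is a separable algebra. Hence, over any field of
characteristic $p$, a representation of $G_0$ is semisimple exactly
when $J$ annihilates it. This condition is preserved by extension
of scalars.
\end{proof}

The main step is to divide by the translations in an affine action
without changing its linear part. We use additive polynomials.
Their complete reducibility was used by McNinch \cite{Mc} to
linearize actions of connected groups on vector groups.

\begin{prop}\label{key}
Let a finite group $G$ act affinely on $L(x_1,\ldots,x_n)$, where
$\ch L=p>0$. Let $G_0$ be the kernel of the action on $L$, and
suppose that the linear part $E$ is semisimple as an $LG_0$-module.
Let $T$ be the kernel of the action of $G_0$ on $E$. Then
\[
L(x_1,\ldots,x_n)^T=L(y_1,\ldots,y_n)
\]
for algebraically independent elements $y_1,\ldots,y_n$ on which
$G$ acts affinely, with linear part isomorphic to $E$.
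\end{prop}

\begin{proof}
Step 1. For $j\ge0$ define
\[
M_j=\bigoplus_{i=1}^nL\,x_i^{p^j},\qquad
M_{\le j}=M_0\oplus\cdots\oplus M_j,\qquad
M=\bigoplus_{j\ge0}M_j.
\]
Each space $L\oplus M_j$ is $G$-stable. We make $M$ a semilinear
module by identifying it with $(L\oplus M)/L$; in other words, we
apply $\sigma$ and then delete the constant term. This action
commutes with taking $p$-th powers, each $M_j$ is a submodule, and
$M_0\simeq E$.

The matrix of an element of $G_0$ on $M_j$ is obtained from its
matrix on $M_0$ by raising all entries to the power $p^j$. By Lemma
\ref{split}(2), applied to a power of the Frobenius map, $M_j$ is a
semisimple $LG_0$-module. By Lemma \ref{split}(1), each $M_{\le j}$
is semisimple as a semilinear module.

\medskip
Step 2. The group $T$ is normal in $G$. An element $\tau\in T$ acts
by $x\mapsto x+b(\tau)$, where $b:T\to L^n$ is a homomorphism. Put
$B=b(T)$ and write $|B|=p^r$. Then
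\begin{equation}\label{deg}
[L(x):L(x)^T]=p^r.
\end{equation}
A polynomial $f\in M$ is additive, so that $\tau(f)=f+f(b(\tau))$
in $L[x]$. Thus $M'=M\cap L[x]^T$ is the kernel of the $L$-linear
evaluation map $M\to\Hom(B,L)\simeq L^r$, and $\dim_LM/M'\le r$.
The space $M'$ is closed under $p$-th powers. It is a submodule of
$M$, because $T$ is normal in $G$ and fixes the constants.

Let $I_j$ be the image of $M'\cap M_{\le j}$ under the projection
to $M_j$. For every $k$ we have
\begin{equation}\label{codim}
\sum_{j=0}^k(n-\dim I_j)=\dim M_{\le k}/(M'\cap M_{\le k})\le r.
\end{equation}
In particular $I_k=M_k$ for all large $k$.

\medskip
Step 3. Let $I_j^{[p]}$ be the $L$-span of the $p$-th powers of the
elements of $I_j$, and put $I_{-1}^{[p]}=0$. Then $I_j^{[p]}$ is a
submodule of $I_{j+1}$. The $p$-th powers of a basis of $I_j$ form
a basis of $I_j^{[p]}$, since a non-zero minor of the coefficient
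matrix stays non-zero.

By Step 1 we can choose submodules $J_j$ with
$I_j=I_{j-1}^{[p]}\oplus J_j$, and submodules
$Y_j\subset M'\cap M_{\le j}$ which project isomorphically onto
$J_j$. Every non-zero element of $Y_j$ has degree exactly $p^j$, so
the sum $Y=\sum_jY_j$ is direct. Since
$\dim I_k=\sum_{j\le k}\dim Y_j$, we have $\dim Y=n$.

Let $y_1,\ldots,y_n$ be a union of bases of the $Y_j$, and write
$\deg y_i=p^{e_i}$. The number of indices $i$ with $e_i>j$ is
$n-\dim I_j$. Hence \eqref{codim} gives
\begin{equation}\label{sum}
e_1+\cdots+e_n\le r.
\end{equation}

\medskip
Step 4. Let $h_i$ be the homogeneous part of $y_i$ of highest
degree. For large $k$, the elements $h_i^{p^{k-e_i}}$ form a basis
of $I_k=M_k$. Thus the ideal $(h_1,\ldots,h_n)$ contains a power of
every $x_i$. It follows that $h_1,\ldots,h_n$ is a regular
sequence, and by \eqref{sum},
\[
\dim_LL[x]/(h_1,\ldots,h_n)=p^{e_1+\cdots+e_n}\le p^r.
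\]
Choose homogeneous polynomials whose classes form a basis of this
quotient. As $\deg(y_i-h_i)<\deg h_i$, induction on the degree
shows that they generate $L[x]$ as a module over
$L[y_1,\ldots,y_n]$. Therefore the $y_i$ are algebraically
independent over $L$, and $[L(x):L(y)]\le p^r$. Since
$L(y)\subset L(x)^T$, equation \eqref{deg} yields $L(y)=L(x)^T$.

\medskip
Step 5. The space $L\oplus Y$ is $G$-stable, so the action on
$L(y)$ is affine with linear part $Y$. The extension $L(x)/L(y)$ is
Galois, hence separable, and so the Jacobian matrix
$(\partial y_i/\partial x_k)$ is invertible. Its entries are the
coefficients of the terms of degree one in the $y_i$. It is
therefore the matrix of the projection $Y\to M_0$. This projection
commutes with $G$, and we conclude that $Y\simeq M_0\simeq E$.
\end{proof}

We can now weaken the faithfulness hypothesis in Theorem \ref{hk}.

\begin{theorem}\label{noname}
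Let a finite group $G$ act affinely on $L(x_1,\ldots,x_n)$, where
$\ch L=p>0$. If the kernel $G_0$ of the action on $L$ is a
$p$-group, then $L(x_1,\ldots,x_n)^G$ is rational over $L^G$.
\end{theorem}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Let
$E\ne0$ be the linear part, and put
$E'=\sum_{\sigma\in G_0}(\sigma-1)E$. This is a $G$-stable
$L$-subspace. It is proper, because the augmentation ideal of
$LG_0$ is nilpotent. After an $L$-linear change of variables, the
classes of $x_1,\ldots,x_k$ form a basis of $E'$, where $0\le k<n$.

The field $F=L(x_1,\ldots,x_k)$ is $G$-stable, and $F^G$ is
rational over $L^G$ by induction. The action on
$F(x_{k+1},\ldots,x_n)$ is affine over $F$, with linear part
$F\otimes_L(E/E')$. The kernel $T$ of the action on $F$ lies in
$G_0$, so it acts trivially on this linear part. Proposition
\ref{key}, applied over $F$, gives
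$L(x)^T=F(y_{k+1},\ldots,y_n)$ with an affine action of $G/T$.
Since $G/T$ is faithful on $F$, Theorem \ref{hk} shows that
$L(x)^G$ is rational over $F^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend a basis of $V_G$ to a basis of $V_{\tG}$. The action of
$\tG$ on $K(V_{\tG})$ is then affine over $L=K(V_G)$. Its kernel on
$L$ is $H$, and $L^{\tG}=K(G)$. Theorem \ref{noname} gives the
result.
\end{proof}

\begin{example}
Let $\ch K=p>0$, and let $G$ be a symmetric group, or
$GL_n(\F_q)$ with $\F_q\subset K$. The natural representation of
$G$ embeds in $V_G$, and its invariant field is generated by the
elementary symmetric functions or by the Dickson invariants. So
$K(G)$ is rational over $K$ by Theorem \ref{hk}. By Theorem
\ref{main}, Noether's problem over $K$ has a positive answer for
every group which maps onto $G$ with kernel a $p$-group. Examples
are $GL_n(\Z/p^r\Z)$ and, for $p=2$, the non-split extension with
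kernel $\F_2^{\,3}$ and quotient $GL_3(\F_2)$.
\end{example}

\section{Proof of Theorem \ref{kernels}}

We may assume $H\ne1$. Write $A=\Aut H$, $I=\Inn H$ and
$O=\Out H$. Step 1 proves (iii)$\Rightarrow$(ii), Step 2 proves
(ii)$\Rightarrow$(i), and Steps 3 and 4 prove
(i)$\Rightarrow$(iii).

\medskip
Step 1. Assume (iii), and write
$K(A)(t_1,\ldots,t_r)=K(O)(s_1,\ldots,s_k)$, with the $s_i$
algebraically independent over $K(O)$. The extension
$K(V_A)^I/K(A)$ is Galois with group $O$, and $O$ is faithful on
the subfield $K(V_O)$. Hence $K(V_A)^I$ is the composite of $K(A)$
and $K(V_O)$, and
\begin{equation}\label{aut}
K(V_A)^I(t_1,\ldots,t_r)=K(V_O)(s_1,\ldots,s_k),
\end{equation}
where $O$ fixes all the $t_i$ and $s_i$.

Let $1\to H\to\tG\to G\to1$ be an extension. Conjugation gives a
homomorphism $\tG\to A$, with image $A'$ say, and it induces
$G\to O$. Put $W=V_G+V_{A'}\subset V_{\tG}$. The kernel of the
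action of $\tG$ is $Z(H)$ on each of $W$, $V_G\oplus V_A$ and
$W\oplus V_A$. By Theorem \ref{noname} (or Theorem \ref{hk} if
$p=0$), $K(\tG)$ is rational over $K(W)^{\tG}$, of transcendence
degree
\[
|\tG|-\dim W\ge(|H|-1)|G|-|A|.
\]

Apply Theorem \ref{hk} to the group $\tG/Z(H)$. It shows that
$K(W\oplus V_A)^{\tG}$ is rational over $K(W)^{\tG}$ in $|A|$
variables, and is also rational over $F=K(V_G\oplus V_A)^{\tG}$.
The group $H$ acts trivially on $V_G$ and through $I$ on $V_A$.
Taking invariants first under $H$ and then under $G$, we obtain
from \eqref{aut}
\[
F(t_1,\ldots,t_r)=K(V_G\oplus V_O)^G(s_1,\ldots,s_k).
\]
This field is rational over $K(G)$ by Theorem \ref{hk}. Thus
$K(W)^{\tG}$ becomes rational over $K(G)$ after adjoining $|A|+r$
variables. It follows that $K(\tG)$ is rational over $K(G)$
whenever $(|H|-1)|G|\ge2|A|+r$.

\medskip
Step 2. For every finite group $\Gamma$, the field
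$K(\Gamma\times\Z/2\Z)$ is rational over $K(\Gamma)$. This is
\cite[Theorem 1.4]{KP}; we check it for our embedding. Put
$z=\sum_{\gamma\in\Gamma}x(\gamma,0)$. Then $\Gamma$ fixes $z$, and
the generator of $\Z/2\Z$ sends $z$ to $w-z$, where $w\in V_\Gamma$
is the sum of all the variables. So $V_\Gamma\oplus Kz$ is a
faithful subrepresentation, and Theorems \ref{hk} and \ref{ahk}
give the assertion.

Now assume (ii). Given an extension $1\to H\to\tG\to G\to1$, take
$B=(\Z/2\Z)^k$ with $k$ large. Then $K(\tG\times B)$ is rational
over $K(G\times B)$, hence over $K(G)$. It is also rational over
$K(\tG)$. This proves (i).

\medskip
Step 3. Assume (i), and suppose that $Z(H)$ contains an element $z$
of prime order $\ell\ne p$. Condition (i) is preserved when $K$ is
replaced by its algebraic closure, so in this step we take $K$
algebraically closed. Fix a primitive $\ell$-th root of unity
$\zeta$ and an integer $n$ with $\ell^n>|H|$.

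Let $G=(\Z/\ell\Z)^{2n}$, with coordinate homomorphisms
$\chi_i,\psi_i:G\to\Z/\ell\Z$ for $1\le i\le n$. Let $E$ be the
central extension of $G$ by $\langle z\rangle\simeq\Z/\ell\Z$ with
class $\alpha=\sum_i\chi_i\cup\psi_i$. The central product
\[
\tG=(H\times E)/\langle(z,z^{-1})\rangle
\]
contains $H$ as a normal subgroup with quotient $G$, and contains
$E$ as a subgroup of index $|H|/\ell$.

Choose eigenvectors $u_i,v_i\in V_G$ for the characters
$\zeta^{\chi_i},\zeta^{\psi_i}$, and put $a_i=u_i^\ell$,
$b_i=v_i^\ell$. By Theorem \ref{hk}, $K(G)$ is rational over
$F_0=K(a_1,b_1,\ldots,a_n,b_n)$. The tensor product $D$ of the
symbol algebras $(a_i,b_i)_\zeta$ over $F_0$ is a central
localization of a skew polynomial ring. So it has no zero divisors
and is a division algebra of degree $\ell^n$. It remains a division
algebra over every rational extension of $F_0$, and therefore,
by (i), over $K(\tG)$.

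Up to sign, the Brauer class of $D$ over $K(G)$ is the inflation of
$\alpha$ along the Galois extension $K(V_G)/K(G)$. Let
$F'=K(V_{\tG})^E$. The homomorphism from the absolute Galois group
of $F'$ to $G$ factors through $E$, and the inflation of $\alpha$
to $E$ is zero. Hence $F'$ splits $D$. But
$[F':K(\tG)]=|H|/\ell<\ell^n$, a contradiction. So $Z(H)$ is a
$p$-group.

\medskip
Step 4. Let $\Phi$ be a free group of finite rank mapping onto $A$,
and form $\widehat G=H\rtimes\Phi$. Conjugation maps $\widehat G$
onto $A$, and the kernel $C$ is the centralizer of $H$. The
subgroup $C\cap H=Z(H)$ is central in $C$, and $C/Z(H)$ embeds in
$\Phi$ with finite index. Thus $C$ is the direct product of $Z(H)$
and a free group of finite rank.

Put $e=|Z(H)|$ and $C_0=[C,C]C^e$. Then $C_0$ is normal in
$\widehat G$, we have $C_0\cap H=1$, and $C/C_0$ is a finite
$p$-group by Step 3. So $\tG=\widehat G/C_0$ is a finite group
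containing $H$ as a normal subgroup. Let $G=\tG/H$. The kernel of
$\tG\to A$ is $C/C_0$, and the kernel of $G\to O$ is the image of
$C/C_0$. By Theorem \ref{main}, $K(\tG)$ is rational over $K(A)$
and $K(G)$ is rational over $K(O)$. (If $p=0$, both kernels are
trivial.)

By (i), some rational extension of $K(\tG)$ is rational over
$K(G)$. This field is rational over both $K(A)$ and $K(O)$, which
proves (iii). \qed

\section{Proof of Theorem \ref{ss} and Theorem \ref{counter}}

\begin{proof}[Proof of Theorem \ref{ss}]
Step 1. Choose a composition series
$0=V_0\subset V_1\subset\cdots\subset V_m=V$, and number the
factors so that $S_i=V_i/V_{i-1}$. Define
\[
U_i=V_i\oplus S_{i+1}\oplus\cdots\oplus S_m.
\]
Then $U_m=V$ and $U_0=\Vss$, and $N$ acts trivially on $U_0$. It
suffices to find, for $1\le i\le m$, a $G$-equivariant
$K$-isomorphism
\begin{equation}\label{onestep}
K(U_i)^N(t_1,\ldots,t_d)\simeq K(U_{i-1})^N(t_1,\ldots,t_d).
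\end{equation}

Fix $i$. Write $S=S_i$, $D=D_i$, $n=\dim S$, and
\[
W=V_{i-1}\oplus S_{i+1}\oplus\cdots\oplus S_m,\qquad L=K(W).
\]
We have $U_i/W=S$ and $U_{i-1}=W\oplus S$; in particular
$K(U_{i-1})=L(S)$. Let $G_0$ be the kernel of the action of $G$ on
$W$, and $T$ the kernel of the action of $G_0$ on $S$. Note that
$T\subset N$.

By Clifford's theorem, $S$ is a semisimple $KG_0$-module. By Lemma
\ref{split}(2), $L\otimes_KS$ is a semisimple $LG_0$-module.
Proposition \ref{key} now gives $K(U_i)^T=L(y_1,\ldots,y_n)$ and an
exact sequence of semilinear modules
\begin{equation}\label{ext}
0\to L\to L\oplus\bigoplus_{k=1}^nLy_k\to L\otimes_KS\to0,
\end{equation}
on all terms of which $T$ acts trivially.

\medskip
Step 2. Suppose that $S$ is not exceptional. The group $R=G_0/T$
is identified with a normal subgroup of $D$. We claim that
$H^1(R,S^*)=0$.

Let $C$ be the subgroup of $G$ acting trivially on all composition
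factors of $W$, so that $D$ is the image of $C$ in $GL(S)$. The
group $C/G_0$ is a unipotent subgroup of $GL(W)$, hence a
$p$-group. So $D/R$ is a $p$-group. The claim is clear if $R=1$.
Otherwise $(S^*)^R$ is a proper $G$-stable subspace of $S^*$, and
is therefore zero. The inflation-restriction sequence then gives
\[
H^1(R,S^*)^{D/R}\simeq H^1(D,S^*)=0.
\]
A non-zero representation of a $p$-group in characteristic $p$ has
a non-zero fixed vector. This proves the claim.

It follows that
$\Ext^1_{LR}(L\otimes_KS,L)=L\otimes_KH^1(R,S^*)=0$. Hence
\eqref{ext} splits over $LG_0$, and by Lemma \ref{split}(1) it
splits as a sequence of semilinear modules. A splitting identifies
$L(S)$ with $L(y)$. Thus $K(U_i)^T\simeq K(U_{i-1})$,
equivariantly for $G$. Taking $N$-invariants and adjoining the
$t_j$, we get \eqref{onestep}.

\medskip
Step 3. Suppose that $S$ is exceptional, so that $n\le d$. The
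group $G/T$ is faithful on $L(S)$, and by \eqref{ext} it is
faithful on $L(y)$. Its action on the free composite
$L(y)(S)=L(S)(y)$ is affine over each of these two fields. Two
applications of Theorem \ref{hk} give equivariant isomorphisms
\[
L(y)(t_1,\ldots,t_n)\simeq L(y)(S)\simeq L(S)(t_1,\ldots,t_n).
\]
Taking $N$-invariants and adjoining the remaining $d-n$ variables,
we again get \eqref{onestep}.
\end{proof}

\begin{example}
Let $\ch K=p$ be odd. The wreath product $AGL_1(\F_p)\wr\Z/2\Z$
permutes $2p$ variables $x_j,y_j$ $(j\in\F_p)$. The invariant
fields of four of its subgroups are shown to be rational in
\cite[Theorem 1.7]{FKWZ}. In fact the invariant field of every
subgroup $G$ is rational.

Indeed, $G$ has a normal Sylow $p$-subgroup, so by Theorem
\ref{psolv} we may replace $G$ by a complement $Q$. By Hall's
theorem we may conjugate $Q$ into $\F_p^\times\wr\Z/2\Z$. Then $Q$
acts faithfully on the plane spanned by $u=\sum_jjx_j$ and
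$v=\sum_jjy_j$. Theorems \ref{hk} and \ref{ahk} show that the
invariant field of $Q$ is rational over $K(u/v)^Q$, and this is
rational over $K$ by L\"uroth's theorem.
\end{example}

To prove Theorem \ref{counter} we compare the actions on divisors
which are fixed pointwise by a cyclic subgroup. This idea is
familiar from equivariant birational geometry in characteristic
zero; see \cite{KT}. Step 2 below is the classical Noether--Fano
argument.

\begin{proof}[Proof of Theorem \ref{counter}]
Step 1. The group $\Sigma=SL_2(\F_8)$ is simple and has an element
of order $9$. So it acts trivially on every set with at most $8$
elements, and all its non-trivial orbits have at least $9$ points.

Let $X$ be the space of binary quadratic forms
$a\xi^2+b\xi\eta+c\eta^2$ over $K$. Let $\Sigma$ act on $X$ by
substitution, and let a generator $\rho$ of $\Z/3\Z$ act as
multiplication by a primitive cube root of unity. Since $\ch K=2$,
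the plane $Y$ defined by $b=0$ is $G$-stable, and $\Sigma$ acts
trivially on $X/Y$.

The group $\Sigma$ has no fixed point on $\PP^1$. It therefore has
none on the projective plane $\PP(X)$ of lines in $X$, because the
zeros of a quadratic form would give a stable set of one or two
points of $\PP^1$. In particular $Y$ is irreducible.

Put $V=X^*$, so that $K(V)$ is the function field of $X$. Then
$\Vss=Y^*\oplus(X/Y)^*$ is faithful. The order of vanishing at the
origin is a $G$-invariant discrete valuation $v$ of $K(V)$, trivial
on $K$. Its residue field $\kappa$ is the function field of
$\PP(X)$, and $\rho$ acts trivially on $\kappa$.

\medskip
Step 2. We claim that $\kappa$ cannot be written as $\kappa_0(t)$,
where $\kappa_0\supset K$ is a $\Sigma$-stable subfield of
transcendence degree one.

Suppose that it can. By L\"uroth's theorem $\kappa_0=K(f/g)$, where
$f$ and $g$ are coprime forms of some degree $e\ge1$. The pencil
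spanned by $f$ and $g$ is $\Sigma$-stable. Resolve its base points
by blowing up, and let $m_1,m_2,\ldots$ be their multiplicities,
infinitely near points included. We obtain a smooth projective
surface with a morphism to $\PP^1$. The generic fibre is a regular
projective curve over $\kappa_0$ with function field $\kappa_0(t)$,
so it is a projective line. A fibre thus has self-intersection $0$
and meets the canonical class in degree $-2$. This means that
\[
\sum_jm_j^2=e^2,\qquad\sum_jm_j=3e-2.
\]
The largest multiplicity $\mu$ therefore satisfies $\mu>e/3$.
Multiplicities do not increase under blowing up, so $\mu$ is
attained at a point of $\PP(X)$. By Step 1 the orbit of this point
has at least $9$ elements. Hence $e^2\ge9\mu^2>e^2$, which is
absurd.

\medskip
Step 3. Let $y_1,y_2$ be a basis of $Y^*$ and $w$ a basis of
$(X/Y)^*$. Put $k=K(y_1/y_2)$, the function field of $\PP(Y)$. As
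$\Sigma$ is faithful on $k$, Hilbert's Theorem 90 provides a
non-zero $\Sigma$-invariant element $s\in k\,y_2$. With $r=w/s$ we
have $K(\Vss)=k(r,s)$. The element $\rho$ fixes $k(r)$ pointwise
and multiplies $s$ by a primitive cube root of unity.

Suppose that $K(V)$ and $K(\Vss)$ are equivariantly $K$-isomorphic,
and regard $v$ as a valuation of $k(r,s)$. It is trivial on $k$,
since otherwise it would define a $\Sigma$-fixed point of $\PP(Y)$.
So $k$ is a $\Sigma$-stable subfield of $\kappa$, and $\kappa$ has
transcendence degree one over $k$. Also $v(s)\ne0$, since otherwise
$\rho$ would move the residue of $s$. Thus the center of $v$ on the
surface $\PP^1_k\times\PP^1_k$ with coordinates $r,s$ lies on one
of the curves $s=0$ and $s=\infty$.

If the center is the whole curve, then $\kappa=k(r)$, contrary to
Step 2. So the center is a closed point. By a theorem of Zariski
and Abhyankar \cite[Proposition 3]{Ab}, a valuation which dominates
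a two-dimensional regular local ring and has transcendental residue
field extension is the valuation of an exceptional curve, reached
by finitely many blow-ups of closed points. Hence $\kappa=k'(t)$
for a finite extension $k'$ of $k$. The field $k'$ is the algebraic
closure of $k$ in $\kappa$, so it is $\Sigma$-stable. This also
contradicts Step 2.
\end{proof}

Remark. In this example both invariant fields are rational over
$K$. We have $K(\Vss)^G=k^\Sigma(r,s^3)$, and $k^\Sigma$ is
rational by L\"uroth's theorem. We also have
$K(V)^G=\kappa^\Sigma(b^3)$, and $\kappa^\Sigma$ is the function
field of a separably unirational surface, so it is rational by the
theorem of Castelnuovo and Zariski. The example therefore does not
settle the question stated after Theorem \ref{counter}.

\end{document}
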